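\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hy}{\hat{y}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Positivity for cluster algebras via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Laurent positivity for all skew-symmetric cluster algebras, by expressing the coefficients as ranks of explicit bilinear forms.
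\end{abstract}

\section{Introduction}

The generators of a cluster algebra, its \emph{cluster variables}, arise from an initial cluster $x_1,\dots,x_N$ by repeated \emph{mutation}, a rational substitution governed by an integer matrix $B$. Fomin and Zelevinsky \cite{FZ} discovered that every cluster variable is a Laurent polynomial in $x_1,\dots,x_N$, and conjectured that its coefficients are nonnegative. Mutation involves division, so neither property is visible from the definition.

After special cases such as surfaces \cite{MSW} and acyclic quivers \cite{KQ} had been settled, the conjecture was proved by several methods.
\begin{itemize}
\item \emph{Reduction to rank two.} Lee and Schiffler \cite{LS} gave the first proof for all skew-symmetric $B$. It combines two expansion formulas in rank two with a long analysis of inequalities. Tang \cite{T} has a short argument of this kind in rank three, which takes the acyclic case as input.
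\item \emph{Scattering diagrams.} Gross, Hacking, Keel and Kontsevich \cite{GHKK} covered all skew-symmetrizable $B$. They construct a consistent scattering diagram, prove that it is positive and invariant under mutation, and identify cluster monomials with sums over broken lines. Burcroff, Lee and Mou \cite{BLM} extended this to generalized cluster algebras.
\item \emph{Hodge theory.} Davison \cite{D} proved the quantum version for skew-symmetric $B$ from a purity theorem for vanishing cycles.
\item \emph{Newton polytopes.} Li and Pan \cite{LP} approach the problem through a recursive construction of weighted polytopes.
\end{itemize}

We prove the theorem of Lee and Schiffler, for arbitrary coefficients, using only the residue theorem and linear algebra.

\begin{theorem}\label{thm main}
In a skew-symmetric cluster algebra over any semifield $\PP$, every cluster variable is a Laurent polynomial in every cluster, with coefficients in $\ZZ_{\ge0}\PP$.
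\end{theorem}

The proof starts from the definition of mutation and relies on no theorem about cluster algebras. In particular, it does not assume the Laurent phenomenon, positivity in rank two, sign-coherence or the separation formula. We do not treat the skew-symmetrizable or quantum extensions mentioned above.

The argument yields a direct formula. We enlarge $B$ by one row and column to a matrix $\tB$, and attach to each $n\in\ZZ_{\ge0}^N$ a bilinear form on polynomials, given by an iterated residue. Let $c(\tB,n)$ be its rank. Theorem~\ref{thm formula} states that these ranks are the coefficients in the expansion of a cluster variable. They are nonnegative by definition, whereas the sign of the Euler characteristics in the formula of Derksen, Weyman and Zelevinsky \cite{DWZ} is not apparent.

What has to be shown is that the ranks transform correctly under one mutation, say in direction $k$. Integrating out the variables attached to $k$ leaves a form built from two coprime polynomials $P(z)$ and $Q(z)$, and mutation interchanges them. Passing to complementary exterior powers produces the resultant of $P$ and $Q$, which accounts for the mutation of the matrix. Division with remainder by $P$ produces the binomial coefficients of the exchange relation.

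Several ingredients come from earlier work. The plan of checking a recurrence for a change of initial seed is that of \cite{DWZ}. The polynomials we use come from the shuffle algebra of a quiver \cite{KS}. Our form is modeled on the residue pairings with which Negu\c{t} studies shuffle algebras and constructs simple modules \cite{N1,N2,N3}, and on the quiver Yangians of Li and Yamazaki \cite{LY}. The closest work known to us is that of Gaiotto, Grygoryev and Li \cite{GGL}. They propose to describe line defects by spherical shuffle bimodules and quiver Yangian modules attached to framed quivers, and they study mutation in examples. Mutation of framed quivers appears in \cite{C}, and the relation between mutation and Grassmannian duality in \cite{BPZ}. Shuffle algebras are applied to the positivity of wall-crossing factors in \cite{O}. To our knowledge, the rank formula for cluster variables and the resulting proof of positivity are new.

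Section~\ref{sect cluster} fixes notation, and Section~\ref{sect forms} defines the ranks. In Section~\ref{sect main} we state their recurrence, Theorem~\ref{thm rec}, and deduce positivity. The recurrence is proved in Section~\ref{sect proof}. Section~\ref{sect Grass} gives a consequence for quiver Grassmannians.

\section{Cluster algebras}\label{sect cluster}

Our conventions are those of \cite{FZ4}, and $[b]_+=\max(b,0)$. Let $(\PP,\oplus,\cdot)$ be a semifield and $\mathcal F$ a field of rational functions in $N$ variables over $\mathbb{Q}\PP$.

\begin{definition}
A (skew-symmetric) \emph{seed} consists of a free generating set $\mathbf x=(x_1,\dots,x_N)$ of $\mathcal F$, called its \emph{cluster}, a tuple $\mathbf y=(y_1,\dots,y_N)$ in $\PP$, and a skew-symmetric integer matrix $B=(b_{ij})_{1\le i,j\le N}$. Its \emph{mutation} in direction $k\in\{1,\dots,N\}$ is the seed given by $b'_{ik}=-b_{ik}$, $b'_{kj}=-b_{kj}$, $y'_k=y_k^{-1}$ and, for $i,j\ne k$,
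\begin{gather}
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[b_{jk}]_+[b_{ki}]_+,\qquad
y'_j=y_jy_k^{[b_{kj}]_+}(y_k\oplus1)^{-b_{kj}},\label{eq mut}\\
x'_j=x_j,\qquad
x'_k=\frac{y_k\prod_{h=1}^N x_h^{[b_{hk}]_+}+\prod_{h=1}^N x_h^{[-b_{hk}]_+}}{(y_k\oplus1)\,x_k}.\label{eq exch}
\end{gather}
\end{definition}

Mutation is an involution. Starting from one seed, it places a seed $(\mathbf x_t,\mathbf y_t,B_t)$ at each vertex $t$ of the $N$-regular tree $\mathbb T_N$. The elements $x_{i;t}$ are the \emph{cluster variables}, and the \emph{cluster algebra} is the $\ZZ\PP$-algebra they generate.

\begin{definition}
A \emph{framing} of a seed is an element $y_0\in\PP$ together with an extension of $B$ to a skew-symmetric integer matrix $\tB=(b_{ij})_{0\le i,j\le N}$. Framed seeds mutate in the directions $1,\dots,N$ by the same rules, with the index $0$ allowed in the formulas for $b'$ and $y'$. There is no variable $x_0$. We put
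\[
\hy_j=y_j\prod_{i=1}^N x_i^{b_{ij}}\qquad(0\le j\le N).
\]
\end{definition}

The following computation is standard; compare \cite[Proposition 3.9]{FZ4}.

\begin{lemma}\label{lem yhat}
Under mutation in direction $k$, we have $\hy'_k=\hy_k^{-1}$ and
\[
\hy'_j=\hy_j\,\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\qquad(0\le j\le N,\ j\neq k).
\]
\end{lemma}

\begin{proof}
The first identity is clear. For the second, rewrite \eqref{eq exch} and \eqref{eq mut} as
\[
x'_k=\frac{1+\hy_k}{(y_k\oplus1)\,x_k}\prod_{i\neq k} x_i^{[-b_{ik}]_+},\qquad
b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj},
\]
and substitute in $\hy'_j=y'_j\,(x'_k)^{-b_{kj}}\prod_{i\ne k}x_i^{b'_{ij}}$.
\end{proof}

\section{Residue forms}\label{sect forms}

Fix a skew-symmetric integer matrix $\tB=(b_{ij})_{0\le i,j\le N}$ and a vector $n=(n_1,\dots,n_N)\in\ZZ_{\ge0}^N$. Let $X$ be a set with $n_i$ elements of \emph{color} $i$ for each $i$, and adjoin one more element $0$, of color $0$. For $r,s\in X\cup\{0\}$, we write $b_{rs}$ for the entry of $\tB$ indexed by the colors of $r$ and $s$.

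Let $R=\CC[w_r:r\in X]$, let $K$ be its field of fractions, and put $w_0=0$. The group $G$ of color-preserving permutations of $X$ acts on $K$. On any representation of $G$ we have the operator
\[
\Alt=\sum_{\gamma\in G}\sgn(\gamma)\,\gamma .
\]

An \emph{ordering} is a total order $\sigma$ on $X\cup\{0\}$ with smallest element $0$. Define
\begin{equation}\label{eq D}
D_\sigma=\prod_{r<_\sigma s}(w_s-w_r)^{[b_{sr}]_+},\qquad
D=\prod_{r\ne s}(w_s-w_r)^{[b_{sr}]_+}=\pm\prod_{r<_\sigma s}(w_s-w_r)^{|b_{sr}|},
\end{equation}
where $(r,s)$ runs over ordered pairs in $X\cup\{0\}$.

If $\sigma$ is $0<r_1<\dots<r_m$, let $\Res_\sigma:K\to\CC$ be the linear map which takes the residue at $w_{r_1}=0$, then at $w_{r_2}=0$, and so on. Suppose that the denominator of $f\in K$ is a product of factors $w_s-w_r$ with $r,s\in X\cup\{0\}$. Then $\Res_\sigma f$ is the integral of $f\prod_{r\in X}\frac{dw_r}{2\pi\sqrt{-1}}$ over any product of circles centered at the origin with $0<|w_{r_1}|<\dots<|w_{r_m}|$. These integrations may be carried out in any order.

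\begin{definition}\label{def c}
On the external direct sum $\bigoplus_\sigma D_\sigma R$, taken over all orderings, define a $\CC$-bilinear form by
\[
\langle F,H\rangle=\Res_\sigma\frac{F\cdot\Alt(H)}{D}
\]
for $F$ in the summand indexed by $\sigma$ and $H$ in any summand. We denote the rank of this form by $c(\tB,n)$.
\end{definition}

The rank is finite. Indeed, $\Res_\sigma$ vanishes on homogeneous functions of degree other than $-m$, so $\langle F,H\rangle=0$ whenever $F$ or $H$ is homogeneous of degree greater than $\deg D$. For $n=0$ the form is multiplication on $\CC$, so $c(\tB,0)=1$.

\begin{lemma}\label{lem initial}
If $b_{i0}\ge0$ for all $i$, then $c(\tB,n)=0$ for all $n\ne0$.
\end{lemma}

\begin{proof}
By hypothesis, each $w_s=w_s-w_0$ has the same exponent in $D_\sigma$ as in $D$. So for $F\in D_\sigma R$, the function $F\Alt(H)/D$ has no pole along $w_{r_1}=0$, and the first residue is zero.
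\end{proof}

\begin{example}
Let $N=2$, $b_{12}=2$, $b_{10}=-2$, $b_{20}=1$ and $n=(1,1)$. Then $D=w_1^2w_2(w_1-w_2)^2$. Only the ordering $\sigma:0<1<2$ contributes, and $D_\sigma=w_2$. We find
\[
\langle w_2f,w_2h\rangle=\Res_{w_2=0}\Res_{w_1=0}\frac{fh\,w_2}{w_1^2(w_2-w_1)^2}.
\]
This is $1$ for $fh=w_1$, it is $2$ for $fh=w_2$, and it vanishes for all other monomials. Hence $c(\tB,n)=2$. This is the coefficient of $\hy_1\hy_2$ in
\[
x_1^{-2}x_2\bigl(1+2\hy_1(1+\hy_2)+\hy_1^2(1+\hy_2)^3\bigr),
\]
the coefficient-free cluster variable obtained by mutating in the directions $2,1,2$.
\end{example}

\section{Main result}\label{sect main}

Positivity is a consequence of the following recurrence, which we prove in Section~\ref{sect proof}.

\begin{theorem}\label{thm rec}
Let $\tB'$ be the mutation of $\tB$ in direction $k\in\{1,\dots,N\}$. Fix integers $n_j\ge0$ for $j\ne0,k$, put $n_0=1$, and let
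\[
p=\sum_{j\ne k}[b_{kj}]_+\,n_j,\qquad q=\sum_{j\ne k}[-b_{kj}]_+\,n_j,
\]
where the sums include $j=0$. Write $c_l=c(\tB,n)$ and $c'_l=c(\tB',n)$ for the vector $n$ with $n_k=l$. Then $c_l=0$ for $l>q$, $c'_l=0$ for $l>p$, and
\begin{equation}\label{eq rec}
\sum_{l} c_l\,y^l=(1+y)^{q-p}\,y^p\sum_{l} c'_l\,y^{-l}.
\end{equation}
\end{theorem}

\begin{theorem}[Expansion formula]\label{thm formula}
Let $u=\prod_i x_{i;t_0}^{g_i}$, with all $g_i\in\ZZ_{\ge0}$, be a monomial in a cluster of a skew-symmetric cluster algebra. Frame the seed at $t_0$ by $y_0=1$ and $b_{i0}=g_i$, and frame all other seeds by mutation. Then for every $t\in\mathbb T_N$,
\begin{equation}\label{eq formula}
u=\hy_{0;t}\sum_{n\in\ZZ_{\ge0}^N}c(\tB_t,n)\,\hy_{1;t}^{n_1}\cdots\hy_{N;t}^{n_N},
\end{equation}
and the sum has finitely many nonzero terms.
\end{theorem}

\begin{proof}
For $t=t_0$, Lemma~\ref{lem initial} shows that the right-hand side is $\hy_{0;t_0}=u$. It therefore suffices to compare the right-hand sides for two framed seeds related by mutation in a direction $k$.

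Group the terms according to $(n_j)_{j\ne k}$. By Theorem~\ref{thm rec}, each group is a finite sum, and its coefficients all vanish for one seed exactly when they all vanish for the other. So finiteness passes from one seed to the other. By Lemma~\ref{lem yhat} and \eqref{eq rec}, with $n_0=1$,
\[
\prod_{j\ne k}(\hy'_j)^{n_j}\sum_l c'_l\,(\hy'_k)^l
=\prod_{j\ne k}\hy_j^{n_j}\cdot\hy_k^{\,p}(1+\hy_k)^{q-p}\sum_l c'_l\,\hy_k^{-l}
=\prod_{j\ne k}\hy_j^{n_j}\sum_l c_l\,\hy_k^{\,l}.
\]
Thus corresponding groups are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Apply \eqref{eq formula} to a cluster variable $u$. Each $\hy_{j;t}$ is an element of $\PP$ times a Laurent monomial in $\mathbf x_t$, and each $c(\tB_t,n)$ is a nonnegative integer.
\end{proof}

\section{Proof of Theorem \ref{thm rec}}\label{sect proof}

In this section $X,R,K,G,D,D_\sigma$ are the objects of Section~\ref{sect forms} for $\tB$ and the vector $n$ with $n_k=0$. We write $D',D'_\sigma$ for the polynomials \eqref{eq D} formed with $\tB'$ and the same $X$.

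For $r\in X\cup\{0\}$, put $p_r=[b_{kr}]_+$ and $q_r=[b_{rk}]_+$, and let
\[
P_r=(z-w_r)^{p_r},\qquad Q_r=(z-w_r)^{q_r},\qquad P=\prod_r P_r,\qquad Q=\prod_r Q_r .
\]
For each $r$, at least one of $P_r,Q_r$ equals $1$. Thus $P$ and $Q$ have no common root in $K$. They are monic of degrees $p$ and $q$, and they are fixed by $G$, which acts on $K[z]$ through the coefficients. Define symmetric $K$-bilinear forms on $K[z]$ by
\[
\beta(F,H)=\sum_{Q(\zeta)=0}\Res_{z=\zeta}\frac{FH}{PQ},\qquad
\beta'(F,H)=\sum_{P(\zeta)=0}\Res_{z=\zeta}\frac{FH}{PQ}.
\]
The first depends only on $F,H$ modulo $Q$, and the second only on $F,H$ modulo $P$. To evaluate them we use the following fact.
\begin{itemize}
\item[$(*)$] If $Y$ is monic, the sum of the residues of $F/Y$ at all roots of $Y$ is the coefficient of $z^{-1}$ in its expansion at infinity. It lies in the ring generated by the coefficients of $F$ and $Y$. It is $0$ if $\deg F<\deg Y-1$, and $1$ if $F$ is monic of degree $\deg Y-1$.
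\end{itemize}

Given an ordering $\sigma$, number the elements of $X\cup\{0\}$ as $0,1,\dots,m$ in increasing order. For $0\le s\le m+1$, set
\[
A_s=P_0\cdots P_{s-1}\,Q_s\cdots Q_m,\qquad A'_s=PQ/A_s=Q_0\cdots Q_{s-1}\,P_s\cdots P_m .
\]
Let $J_\sigma$ and $J'_\sigma$ be the ideals of $R[z]$ generated by the $A_s$ and by the $A'_s$, respectively. Both contain $P$ and $Q$, since $A_0=A'_{m+1}=Q$ and $A_{m+1}=A'_0=P$. Replacing $\tB$ by $\tB'$ interchanges $P$ with $Q$, $\beta$ with $\beta'$, and $J_\sigma$ with $J'_\sigma$.

Let $W$ and $V$ be the subspaces of $K[z]$ of polynomials of degree less than $q$ and less than $p$, respectively, and put
\[
L_\sigma=J_\sigma\cap W,\qquad E_\sigma=J_\sigma\cap V,\qquad E'_\sigma=J'_\sigma\cap V .
\]
Since $Q$ is monic and lies in $J_\sigma$, the module $L_\sigma$ is the set of remainders modulo $Q$ of elements of $J_\sigma$. Likewise $E_\sigma$ and $E'_\sigma$ are the sets of remainders modulo $P$ of elements of $J_\sigma$ and $J'_\sigma$.

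Exterior powers of $W$ and $V$ are taken over $K$. The group $G$ acts on them, and the forms extend by
\[
\beta(F_1\wedge\dots\wedge F_l,\,H_1\wedge\dots\wedge H_l)=\det\bigl(\beta(F_i,H_j)\bigr),
\]
and similarly for $\beta'$. We write $\Lambda^lL_\sigma$ for the $R$-span in $\Lambda^lW$ of the products of $l$ elements of $L_\sigma$, and similarly for $E_\sigma$ and $E'_\sigma$.

Finally, let $(M_\sigma)$ be a family of $R$-submodules of one of these exterior powers, indexed by the orderings, and let $\alpha$ be a $K$-bilinear form on that exterior power. We denote by $\rk(M_\sigma;\alpha)$ the rank of the $\CC$-bilinear form on $\bigoplus_\sigma M_\sigma$ given by
\[
\langle\xi,\eta\rangle=\Res_\sigma\alpha(\xi,\Alt\eta)\qquad(\xi\in M_\sigma,\ \eta\in M_\tau).
\]

\subsection{Integrating out the color $k$}

\begin{proposition}\label{prop integrate}
For all $l\ge0$,
\[
c_l=\rk\bigl(D_\sigma\Lambda^lL_\sigma;\ \beta/D\bigr),\qquad
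c'_l=\rk\bigl(D'_\sigma\Lambda^lE'_\sigma;\ \beta'/D'\bigr).
\]
In particular, $c_l=0$ for $l>q$, and $c'_l=0$ for $l>p$.
\end{proposition}

\begin{proof}
The second formula is the first one for $\tB'$. To prove the first, let $z_1,\dots,z_l$ be the variables of color $k$, and mark with $+$ the objects of Section~\ref{sect forms} for $n_k=l$.

An ordering $\sigma^+$ restricts to an ordering $\sigma$ of $X\cup\{0\}$. Let $s_i\in\{1,\dots,m+1\}$ be the number of elements of $X\cup\{0\}$ that precede $z_i$. Every choice of $\sigma,s_1,\dots,s_l$ occurs. Since $b_{kk}=0$,
\[
D^+=\pm D\prod_{i}P(z_i)Q(z_i),\qquad D^+_{\sigma^+}=\pm D_\sigma\prod_iA_{s_i}(z_i).
\]
So $D^+_{\sigma^+}R^+$ is spanned over $\CC$ by the products $F=f\prod_iF_i(z_i)$ with $f\in D_\sigma R$ and $F_i\in A_{s_i}R[z]$. Let $H=h\prod_jH_j(z_j)$ be such a product for a second ordering $\tau^+$. Summing first over the permutations of the $z_i$, we get
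\[
\frac{F\cdot\Alt^+(H)}{D^+}=\pm\frac fD\sum_{\gamma\in G}\sgn(\gamma)\,\gamma(h)\,
\det\left(\frac{F_i(z_i)\,(\gamma H_j)(z_i)}{P(z_i)Q(z_i)}\right)_{i,j},
\]
with a sign independent of $F$, $H$ and the orderings.

We compute $\Res_{\sigma^+}$ by integrating over the $z_i$ first. The variable $z_i$ occurs only in row $i$, and its circle encloses $w_0,\dots,w_{s_i-1}$ but not $w_{s_i},\dots,w_m$. Each entry of this row is a polynomial divided by $A'_{s_i}=Q_0\cdots Q_{s_i-1}P_{s_i}\cdots P_m$. Its poles inside the circle are therefore exactly its poles at roots of $Q$. Hence the $(i,j)$ entry integrates to $\beta(F_i,\gamma H_j)$. Denoting remainders modulo $Q$ by a bar, and using $\gamma Q=Q$, we obtain
\[
\langle F,H\rangle=\pm\Res_\sigma\frac{\beta(\xi,\Alt\eta)}{D},\qquad
\xi=f\,\bar F_1\wedge\dots\wedge\bar F_l,\quad \eta=h\,\bar H_1\wedge\dots\wedge\bar H_l .
\]

The ideal $J_\sigma$ is generated by $Q$ and $A_1,\dots,A_{m+1}$. So the elements $\xi$ arising from all $\sigma^+$ that restrict to $\sigma$ span $D_\sigma\Lambda^lL_\sigma$ over $\CC$, and the same holds for the $\eta$. Up to one overall sign, the two forms thus have the same matrix on spanning families, and their ranks agree.
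\end{proof}

\subsection{Dual bases}

Let $\omega=1\wedge z\wedge\dots\wedge z^{p-1}\in\Lambda^pV$, and put
\[
\Delta_\sigma=\prod_{r<_\sigma s}(w_s-w_r)^{p_rq_s},\qquad
\Delta'_\sigma=\prod_{r<_\sigma s}(w_s-w_r)^{q_rp_s}.
\]
Up to sign, $\Delta_\sigma\Delta'_\sigma$ is the resultant of $P$ and $Q$.

\begin{lemma}\label{lem dual}
For each $\sigma$ there are $R$-bases $e_1,\dots,e_p$ of $E_\sigma$ and $e'_1,\dots,e'_p$ of $E'_\sigma$ which are dual $K$-bases of $V$ with respect to $\beta'$, and which satisfy
\[
e_1\wedge\dots\wedge e_p=\pm\Delta_\sigma\,\omega,\qquad e'_1\wedge\dots\wedge e'_p=\pm\Delta'_\sigma\,\omega .
\]
\end{lemma}

\begin{proof}
Identify $V$ with $K[z]/(P)$. For $0\le s\le m$ and $0\le i<p_s$, put
\[
e_{s,i}=z^iA_s,\qquad e'_{s,i}=z^iA'_{s+1}.
\]
Each family has $p$ members. Since $P_sA_s=Q_sA_{s+1}$, division by $P_s$ shows that
\[
A_sR[z]\subset\sum_iR\,e_{s,i}+A_{s+1}R[z].
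\]
As $A_{m+1}=P$, the $e_{s,i}$ span $E_\sigma$. In the same way, $P_sA'_{s+1}=Q_sA'_s$ and $A'_0=P$ imply that the $e'_{s,i}$ span $E'_\sigma$.

Now $\beta'(e_{s,i},e'_{r,j})$ is the sum of the residues of $z^{i+j}A_s/A_{r+1}$ at the roots of $P$. If $s>r$, this function has poles only at roots of $Q$, and the sum is zero. If $s\le r$, the function is
\[
z^{i+j}\,\frac{Q_s\cdots Q_r}{P_s\cdots P_r},
\]
and the sum lies in $R$ by $(*)$. If $s=r$, then $Q_s=1$ because $p_s>0$, so the sum is $0$ for $i+j<p_s-1$ and $1$ for $i+j=p_s-1$. The matrix of $\beta'$ between the two families is therefore block triangular over $R$, with determinant $\pm1$. Hence both families are bases, and an $R$-linear change of the second, of determinant $\pm1$, makes them dual.

To compute the exterior products, let $v_{s,i}=z^iP_0\cdots P_{s-1}$. These polynomials are monic of degrees $0,\dots,p-1$, so their exterior product is $\omega$. They form a basis adapted to the decreasing filtration of $K[z]/(P)$ by the ideals $(P_0\cdots P_{s-1})$, whose successive quotients are the $K[z]/(P_s)$. Since $e_{s,i}=Q_s\cdots Q_m\,v_{s,i}$, the transition matrix is block triangular. Its $s$-th diagonal block is multiplication by $Q_s\cdots Q_m$ on $K[z]/(z-w_s)^{p_s}$, which has determinant $\prod_{r>s}(w_s-w_r)^{p_sq_r}$. The product of these determinants is $\pm\Delta_\sigma$. The same computation with the numbering reversed gives $\pm\Delta'_\sigma$ for the $e'_{s,i}$.
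\end{proof}

\subsection{Complementary exterior powers}

\begin{proposition}\label{prop star}
For $0\le j\le p$, we have $\rk\bigl(D_\sigma\Lambda^jE_\sigma;\ \beta'/D\bigr)=c'_{p-j}$.
\end{proposition}

\begin{proof}
We first restate matrix mutation. For distinct $r,s\in X\cup\{0\}$, put $a_{sr}=[b_{sr}]_++q_sp_r$. Then \eqref{eq mut} reads $b'_{sr}=a_{sr}-a_{rs}$, so
\[
a_{sr}=[b'_{sr}]_++\min(a_{sr},a_{rs}),\qquad a_{sr}+a_{rs}=|b'_{sr}|+2\min(a_{sr},a_{rs}).
\]
Also $a_{sr}=0$ if $r$ and $s$ have the same color. Let $C$ be the product of the factors $(w_s-w_r)^{\min(a_{sr},a_{rs})}$ over all pairs in which $r$ has a smaller color than $s$. This polynomial is fixed by $G$ and does not depend on an ordering. Comparing the exponents of each $w_s-w_r$ gives
\begin{equation}\label{eq C}
D_\sigma\Delta_\sigma=\pm C\,D'_\sigma,\qquad D\,\Delta_\sigma\Delta'_\sigma=\pm C^2D'.
\end{equation}

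By Lemma~\ref{lem dual}, $\beta'$ is nondegenerate on $V$. So there is a $K$-linear isomorphism $\star:\Lambda^jV\to\Lambda^{p-j}V$, the Hodge star, defined by
\[
\xi\wedge\eta=\beta'(\star\xi,\eta)\,\omega\qquad\text{for all }\eta\in\Lambda^{p-j}V .
\]
It commutes with $G$, because $\gamma\omega=\omega$ and $\beta'(\gamma F,\gamma H)=\gamma\,\beta'(F,H)$ for $\gamma\in G$.

Take the bases of Lemma~\ref{lem dual}, and write $e_1\wedge\dots\wedge e_p=\delta\omega$ and $e'_1\wedge\dots\wedge e'_p=\delta'\omega$. For $I\subset\{1,\dots,p\}$ with $|I|=j$, let $e_I$ be the exterior product of the $e_i$ with $i\in I$, in increasing order, and define $e'_I$ likewise. Then
\[
\star e_I=\epsilon_I\,\delta\,e'_{I^c},\qquad \star e'_I=\epsilon_I\,\delta'\,e_{I^c},
\]
where $\epsilon_I$ is the sign of the permutation $(I,I^c)$. Consequently
\[
\star(\Lambda^jE_\sigma)=\Delta_\sigma\Lambda^{p-j}E'_\sigma,\qquad
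\beta'(\star\xi,\star\eta)=\delta\delta'\,\beta'(\xi,\eta).
\]
It suffices to check the second identity for $\xi=e_I$ and $\eta=e'_{I'}$, where it is immediate.

Put $T=C^{-1}\star$. Since $\delta\delta'=\pm\Delta_\sigma\Delta'_\sigma$, the identities \eqref{eq C} give
\[
T(D_\sigma\Lambda^jE_\sigma)=D'_\sigma\Lambda^{p-j}E'_\sigma\quad\text{for every }\sigma,\qquad
\frac{\beta'(T\xi,T\eta)}{D'}=\pm\frac{\beta'(\xi,\eta)}{D},
\]
with a single sign valid for all $\xi,\eta\in\Lambda^jV$. The isomorphism $T$ commutes with $\Alt$. Therefore
\[
\rk\bigl(D_\sigma\Lambda^jE_\sigma;\ \beta'/D\bigr)=\rk\bigl(D'_\sigma\Lambda^{p-j}E'_\sigma;\ \beta'/D'\bigr),
\]
and the right-hand side is $c'_{p-j}$ by Proposition~\ref{prop integrate}.
\end{proof}

\subsection{Division with remainder}

We now prove \eqref{eq rec}. Interchanging $\tB$ with $\tB'$ and replacing $y$ by $y^{-1}$ turns it into an equivalent identity, so we may assume that $d=q-p\ge0$. Put $h_i=z^iP$ for $0\le i<d$. Since $P$ is monic and lies in $J_\sigma$, division by $P$ gives
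\begin{equation}\label{eq split}
W=\bigoplus_{i}Kh_i\oplus V,\qquad L_\sigma=\bigoplus_iRh_i\oplus E_\sigma .
\end{equation}
Fact $(*)$ describes $\beta$ on these summands.
\begin{enumerate}
\item For $F\in V$ we have $\beta(h_i,F)=0$. Indeed, this is the sum of all residues of $z^iF/Q$, and $\deg(z^iF)\le q-2$.
\item For $F,H\in V$ we have $\beta(F,H)=-\beta'(F,H)$. Indeed, $\beta(F,H)+\beta'(F,H)$ is the sum of all residues of $FH/(PQ)$, and $\deg(FH)\le p+q-2$.
\item The value $\beta(h_i,h_j)$ is the sum of all residues of $z^{i+j}P/Q$. It lies in the invariant ring $R^G$, and it is $0$ for $i+j<d-1$ and $1$ for $i+j=d-1$.
\end{enumerate}
By (3), the matrix $\bigl(\beta(h_i,h_j)\bigr)$ is invertible over $R^G$. So $\bigoplus_iRh_i$ has a second basis $(h^*_i)$ with $\beta(h_i,h^*_j)=\delta_{ij}$, and all $h_i$ and $h_i^*$ are fixed by $G$.

By \eqref{eq split}, elements $\xi\in D_\sigma\Lambda^lL_\sigma$ and $\eta\in D_\tau\Lambda^lL_\tau$ have unique expressions
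\[
\xi=\sum_Ih_I\wedge\xi_I,\qquad\eta=\sum_Ih^*_I\wedge\eta_I .
\]
Here $I$ runs over the subsets of $\{0,\dots,d-1\}$ with $0\le l-|I|\le p$, and the components $\xi_I\in D_\sigma\Lambda^{l-|I|}E_\sigma$ and $\eta_I\in D_\tau\Lambda^{l-|I|}E_\tau$ are arbitrary. We have $\Alt\eta=\sum_Ih^*_I\wedge\Alt\eta_I$, so (1) and (2) yield
\[
\beta(\xi,\Alt\eta)=\sum_I(-1)^{l-|I|}\,\beta'(\xi_I,\Alt\eta_I).
\]
The form which computes $c_l$ in Proposition~\ref{prop integrate} is thus block diagonal, with one block for each $I$. By Proposition~\ref{prop star}, a block with $l-|I|=j$ has rank $c'_{p-j}$. Hence
\[
c_l=\sum_{j=0}^p\binom{d}{l-j}\,c'_{p-j}.
\]
Multiplying by $y^l$ and summing over $l$ gives \eqref{eq rec}. This proves Theorem~\ref{thm rec}.\qed

\section{Application to quiver Grassmannians}\label{sect Grass}

Let $u=x_{i;t_0}$, and take principal coefficients at $t$. This means that $\PP$ is the tropical semifield freely generated by the entries $y_1,\dots,y_N$ of $\mathbf y_t$. The \emph{$F$-polynomial} $F_u$ is obtained from the expansion of $u$ in $\mathbf x_t$ by setting all $x_{j;t}=1$.

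Choose a nondegenerate potential on the quiver of $B_t$, with the conventions of \cite{DWZ}. Let $M$ be the representation obtained by mutating the negative simple representation at $i$ along the path from $t_0$ to $t$. By \cite[Theorem 5.1]{DWZ},
\[
F_u=\sum_n\chi(\mathrm{Gr}_nM)\,y^n,
\]
where $\mathrm{Gr}_nM$ is the variety of subrepresentations of dimension vector $n$, and $\chi$ is the Euler characteristic. Lee and Schiffler deduced from positivity that these numbers are nonnegative. The expansion formula identifies them with ranks.

\begin{theorem}
With $\tB_t$ as in Theorem~\ref{thm formula}, we have $\chi(\mathrm{Gr}_nM)=c(\tB_t,n)$ for all $n$.
\end{theorem}

\begin{proof}
By \eqref{eq formula}, $F_u=y_{0;t}\sum_nc(\tB_t,n)\,y^n$, where $y_{0;t}$ is a Laurent monomial in $y_1,\dots,y_N$. Both sums over $n$ are polynomials with constant term $1$, because $\mathrm{Gr}_0M$ is a point and $c(\tB_t,0)=1$. Hence $y_{0;t}=1$, and the coefficients agree.
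\end{proof}

\end{document}
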